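# Exact Minimax Risks for Learning Distributions and Quantum States in Hellinger and Bures Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** The squared Hellinger distance and its quantum counterpart, the squared Bures distance, are standard losses for learning a distribution or a quantum state. Their minimax rates are known. The leading constants are not, even for a coin or a qubit, because the losses are singular at the boundary of the parameter space. We determine both constants. The minimax Hellinger risk on $k$ symbols is $(1+o(1))(k-1)/(4n)$ whenever $k=o(n)$, and an explicit estimator has risk at most $k/(4n)$ for all $n$ and $k$. For states of rank at most $r$ in a fixed dimension $d$, the minimax Bures risk and the minimax infidelity are both asymptotic to $\big(rd-\frac{r(r+1)}2+\frac{r-1}4\big)/n$. For a qubit the constant is $5/4$, which settles a problem of Acharya and Guţă. Both results rest on a sharp inequality for estimating the square root of the mean of an ultra log-concave random variable.

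## I. Introduction

Learning a discrete distribution from $n$ samples, and a quantum state from $n$ copies, are basic tasks in statistics and quantum information. The Hellinger and Bures distances are natural losses for these tasks, since they govern how many further observations are needed to tell the estimate from the truth. The minimax risks are of order $1/n$, so the sample size needed for high accuracy is proportional to the leading constant.

At a regular parameter, both losses are locally quadratic and the best constant follows from asymptotic normality. This reasoning fails when some probabilities or eigenvalues are of order $1/n$. The counts then have Poisson-type limits, and the familiar estimators have a larger risk than in the interior. Acharya and Guţă [1] identified this obstacle for the qubit. They placed its minimax constant between $5/4$ and $3/2$, posed its value as an open problem, and reduced it to the equally open Hellinger problem for a coin.

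We show that the boundary does not raise the constant, in any dimension. The main tool is an explicit sequence $(a_x)$ such that
$$\mathbb E\big(a_X-\sqrt{\mathbb EX}\big)^2\le \tfrac14$$
for every ultra log-concave random variable $X$. This class includes the Poisson and binomial laws, which yields the result for distributions.

In the quantum problem, several eigenvalues may be small at once and their eigenvectors are unknown, so the problem does not split into independent counts. We use Keyl's measurement and condition on all of its output except one row of the Young diagram. The remaining row is ultra log-concave. The scalar inequalities then apply row by row, and the branching rule for the symmetric group combines them with no loss in the constant.

### A. Related Work

For the Kullback–Leibler (KL) loss, Braess and Sauer [2] proved that the minimax risk is asymptotic to $(k-1)/(2n)$. Their estimator is an add-constant rule modified at the smallest counts, a device that we also use. Kamath, Orlitsky, Pichapati and Suresh [3] treated the $\ell_2^2$, $\ell_1$ and $\chi^2$ losses. They also found the constant for smooth $f$-divergences when the probabilities are bounded away from zero. These results place the Hellinger constant over the whole simplex between $(k-1)/4$ and $(k-1)/2$.

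For pure states, the optimal mean infidelity is $(d-1)/(n+d)$ [4]. Bayesian and locally optimal constants for mixed qubits appear in [5], [6], and local asymptotic normality in higher dimension was established in [7]. The minimax results of [8] for spectral functionals concern compact sets of regular spectra. None of these mixed-state results is uniform over the state space.

A separate line of work gives uniform finite-sample bounds [9]–[11], and reaches infidelity $O(rd/n)$ in [11]. The measurement that we use is due to Keyl [12]. Its analysis through ratios of principal minors goes back to O'Donnell and Wright [10].

### B. Organization

Section II reviews the required background. Section III states the scalar inequalities. Sections IV and V give the minimax theorems for distributions and quantum states. Section VI contains the proofs, and Section VII concludes. Two auxiliary lemmas are proved in the appendices.

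## II. Background and Preliminaries

### A. Notation

Let $\mathbb N_0=\{0,1,\dots\}$, $x_+=\max(x,0)$ and $x_-=(-x)_+$. For a sequence $\varphi$, put $\Delta^2\varphi(x)=\varphi(x+1)-2\varphi(x)+\varphi(x-1)$. The symbol $\|\cdot\|$ denotes the Euclidean or Frobenius norm, and $\|\cdot\|_1$ the trace norm. Terminating decimals are exact unless stated otherwise.

### B. Losses and minimax risks

For distributions $p,q$ on $k\ge2$ symbols, let $\mathsf H^2(p,q)=\sum_i(\sqrt{p_i}-\sqrt{q_i})^2$. Define
$$\mathsf R_{n,k}=\inf_{\hat p}\sup_p\ \mathbb E\,\mathsf H^2(p,\hat p),$$
where $\hat p$ is based on $n$ i.i.d. samples from $p$.

For states $\rho,\sigma$ on $\mathbb C^d$, the fidelity is $\mathsf F=\|\sqrt\rho\sqrt\sigma\|_1^2$ and the squared Bures distance is $\mathsf B^2=2-2\sqrt{\mathsf F}$. By Uhlmann's theorem, for any $d\times d$ matrix $M$ with $MM^*=\rho$,
$$\mathsf B(\rho,\sigma)=\min\{\|M-M'\|:M'M'^*=\sigma\}.\tag{1}$$
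Define
$$\mathsf Q_{n,d,r}=\inf_{\hat\rho}\sup_{\operatorname{rank}\rho\le r}\mathbb E\,\mathsf B^2(\rho,\hat\rho).$$
The infimum is over all measurements on $\rho^{\otimes n}$ whose outcome $\hat\rho$ is a state, of any rank.

### C. Ultra log-concave laws

**Definition 1.** An $\mathbb N_0$-valued random variable $X$ is *ultra log-concave* (ULC) if its support is an integer interval on which $x\mapsto x!\,\mathbb P(X=x)$ is log-concave.

The next lemma is proved in Appendix A. Part (i) is classical [13].

**Lemma 1 (Comparison with the Poisson law).** Let $X$ be ULC with mean $\mu>0$, and let $Z\sim\mathrm{Poi}(\mu)$.

1. (i) $\mathbb E\varphi(X)\le\mathbb E\varphi(Z)$ for every convex sequence $\varphi$ of polynomial growth.
2. (ii) If the two laws differ, then $\{x:\mathbb P(X=x)\ge\mathbb P(Z=x)\}$ is an integer interval $[i,j]$ with $i\ge1$ and $\lfloor\mu\rfloor\le j<\infty$.

### D. Keyl's measurement

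For a partition $\lambda$ of $N$ with at most $d$ rows, set $\ell_i=\lambda_i+d-i$ and $V(\ell)=\prod_{i<j}(\ell_i-\ell_j)$. The corresponding irreducible representations of the symmetric and unitary groups have dimensions
$$f_\lambda=\frac{N!\,V(\ell)}{\prod_{i\le d}\ell_i!},\qquad m_\lambda=\frac{V(\ell)}{\prod_{i<j}(j-i)}.$$
The branching rule $f_\lambda=\sum_if_{\lambda-e_i}$ therefore reads
$$\sum_{i=1}^d\ell_i\,\frac{V(\ell-e_i)}{V(\ell)}=N.\tag{2}$$
The $i$th term vanishes when $\lambda-e_i$ is not a partition.

Keyl's measurement [12], [10] on $\rho^{\otimes N}$ returns such a partition $\lambda$ and a unitary matrix $U$. With respect to counting measure and Haar probability measure, their joint density is
$$f_\lambda\,m_\lambda\prod_{i=1}^d\mathrm{pm}_i(U^*\rho U)^{\lambda_i-\lambda_{i+1}}.\tag{3}$$
Here $\mathrm{pm}_i$ is the $i$th leading principal minor, $\mathrm{pm}_0=1$ and $\lambda_{d+1}=0$.

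## III. Square-Root Inequalities

Define
$$(a_0,\dots,a_4)=(0.5,\ 1.31,\ 1.5,\ 1.846,\ 2.11),\qquad a_x=\sqrt{x+0.4+\frac{0.016}{x+1}}\quad(x\ge5).\tag{4}$$
Note that $0.25\le a_x^2-x\le0.72$ for all $x$.

**Theorem 1 (Sharp square-root inequality).** If $X$ is ULC with mean $t^2$, $t\ge0$, then
$$\text{(i)}\quad\mathbb E(a_X-t)^2\le\tfrac14,\qquad\qquad\text{(ii)}\quad\mathbb Ea_X\ge t.$$

The Fisher information for $t$ in $\mathrm{Poi}(t^2)$ is $4$. Part (i) and the van Trees inequality [14] thus show that the minimax quadratic risk for the square root of a Poisson mean is exactly $1/4$. Part (ii) is needed only for the quantum problem.

**Remark 1 (Add-constant rules).** The estimator $\sqrt{X+c}$ has Poisson risk $c$ at $t=0$. As $t\to\infty$, a Taylor expansion (cf. [15]) gives the risk
$$\frac14+\frac{8(c-3/4)^2-1}{32t^2}+o(t^{-2}).$$
A uniform bound of $1/4$ would need both $c\le1/4$ and $c\ge3/4-1/\sqrt8\approx0.396$. This explains the constant $0.4$ in (4) and the separate treatment of small counts.

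When the count is at least one, a simpler estimator suffices. The following lemma is proved in Appendix B.

**Lemma 2 (Shifted counts).** If $X-1$ is ULC, then $\mathbb E\sqrt{X+1/4}\ge\sqrt{\mathbb EX}$.

## IV. Minimax Hellinger Risk

Let $N_1,\dots,N_k$ be the symbol counts, and set
$$\hat p_i=\frac{a_{N_i}^2}{\sum_{j=1}^ka_{N_j}^2}.\tag{5}$$

**Theorem 2 (Learning a distribution).** The following hold.

1. (i) (Finite samples) For all $n$, $k$ and $p$, the estimator (5) satisfies $\mathbb E\,\mathsf H^2(p,\hat p)\le k/(4n)$.
2. (ii) (Exact constant) There is a universal constant $C$ such that, for $2\le k\le n$,
$$1-C\sqrt{k/n}\ \le\ \frac{4n}{k-1}\,\mathsf R_{n,k}\ \le\ 1+Cn^{-1/3}.$$
The estimator (5) achieves the upper bound.

**Remark 2 (Non-identical samples).** The proof of Part (i) uses only that each $N_i$ is ULC with mean $np_i$ and that the counts sum to $n$. Sums of independent Bernoulli variables are ULC by Newton's inequalities. The bound therefore also holds for independent samples whose average law is $p$.

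## V. Application to Quantum State Tomography

Fix $d\ge2$ and $1\le r\le d$, and put
$$K=\sum_{i=1}^r(d-i)=rd-\frac{r(r+1)}2.$$

**Theorem 3 (Learning a quantum state).** We have
$$\lim_{n\to\infty}n\,\mathsf Q_{n,d,r}=K+\frac{r-1}4.$$
The same limit holds when $\mathsf B^2$ is replaced by the infidelity $1-\mathsf F$. For $r=d$ the limit is $(d-1)(2d+1)/4$.

For $r=d=2$ this gives $5/4$. For $r=1$ it recovers the pure-state constant $d-1$.

We first describe the estimator for a random number $N\sim\mathrm{Poi}(\nu)$ of copies. Apply Keyl's measurement to obtain $(\lambda,U)$. For $i\le r$, set
$$g_i=\begin{cases}\sqrt{\ell_i+1/4},&i<d,\\ a_{\ell_d},&i=d,\end{cases}\qquad\qquad\hat\rho=\frac{U\operatorname{diag}(g_1^2,\dots,g_r^2,0,\dots,0)\,U^*}{\|g\|^2}.\tag{6}$$

**Proposition 1 (Uniform upper bound).** For every $\nu>0$ and every state $\rho$ of rank at most $r$,
$$\mathbb E\Big[\big(\|g\|-\sqrt\nu\big)^2+\sqrt\nu\,\|g\|\,\mathsf B^2(\rho,\hat\rho)\Big]\le K+\frac r4.$$

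The first term on the left reflects the fluctuation of $N$ and contributes $1/4$ in the limit. What remains matches the next bound.

**Proposition 2 (Local lower bound).** Let $p_1>\dots>p_r>0$ sum to one, and let $p_j=0$ for $j>r$. Then
$$\liminf_{n\to\infty}n\,\mathsf Q_{n,d,r}\ge\frac{r-1}4+\sum_{i=1}^r\sum_{j=i+1}^d\frac{p_i}{p_i+p_j}.$$
The same holds for the infidelity.

Bounds of this type belong to the local theory [6], [7]. We include a short proof that covers all ranks. It combines the right logarithmic derivative argument of Yuen and Lax [16] with the van Trees inequality.

## VI. Proofs

### A. The Poisson case of Theorem 1

For $Z\sim\mathrm{Poi}(t^2)$, define
$$\Psi(t)=e^{t^2}\Big(\frac14-\mathbb E(a_Z-t)^2\Big)=\sum_{x\ge0}\frac{t^{2x}}{x!}\Big(2ta_x-a_x^2-x+\frac14\Big).$$

**Lemma 3.** We have $\Psi\ge0$ on $[0.5,\infty)$. Moreover, $\Psi\ge0.01$ on $[0.5,0.95]$ and $\Psi\ge0.03$ on $[0.5,0.76]$.

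*Proof.* We bound the series below by an error function expression plus a polynomial, and then reduce the claim to quadratic inequalities.

**Step 1: The tail.** Put
$$w_x=\frac{x!}{\Gamma(x+\frac32)},\qquad u_x=w_x\Big(x+0.575+\frac{0.008}{x+1.5}\Big),\qquad v_x=x+0.4+\frac{0.016}{x+1}.$$
We claim that $u_x\le\sqrt{v_x}=a_x$ for $x\ge5$.

Let $W_x=x+0.75+\frac1{32(x+0.8)}$. We have $w_{x+1}/w_x=(x+1)/(x+1.5)$, and for $x\ge3$,
$$(x+1)^2W_{x+1}-(x+1.5)^2W_x=\frac1{32}\Big(\frac{0.64}{x+1.8}-\frac{0.49}{x+0.8}\Big)\ge0.$$
Hence $w_x^2W_x$ increases to its limit $1$, so $w_x^2\le1/W_x$ for $x\ge3$. Expanding and dropping a nonnegative term gives
$$W_xv_x-\Big(\frac{u_x}{w_x}\Big)^2\ge0.000625+\frac{0.0148}{x+1.5}-\frac{0.0125}{x+0.8}-\frac{0.004}{x+1}.$$
For $x\ge5$, the right side multiplied by $x+0.8$ is at least $0.0036+0.0132-0.0165>0$. This proves the claim.

**Step 2: Summation.** Write $\kappa=\pi^{-1/2}$ and
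$$E(t)=e^{t^2}\operatorname{erfc}(t)=\kappa\int_0^\infty e^{-yt-y^2/4}\,dy=e^{t^2}-\sum_{x\ge0}\frac{t^{2x+1}}{\Gamma(x+\frac32)}.$$
Since
$$\frac{u_x}{x!}=\frac1{\Gamma(x+\frac12)}+\frac{0.075}{\Gamma(x+\frac32)}+\frac{0.008}{\Gamma(x+\frac52)},$$
we obtain
$$G(t):=\sum_{x\ge0}\frac{t^{2x}}{x!}\Big(2tu_x-v_x-x+\frac14\Big)=2\kappa t-(2t^2+0.15)E(t)-0.016\,T(t),$$
where $T(t)=(E(t)-1+2\kappa t)/t^2$. By Step 1,
$$\Psi(t)\ge G(t)+\sum_{x=0}^4\frac{t^{2x}}{x!}\big(2t(a_x-u_x)+v_x-a_x^2\big).$$
To seven decimals, $u_0,\dots,u_4$ are
$$0.6548360,\quad1.1872053,\quad1.5510163,\quad1.8450110,\quad2.0983775.$$
Rounding each coefficient of the finite sum downward gives $\Psi\ge G+Q$, where
$$\begin{aligned}Q(t)={}&0.166-0.309673t-0.3081t^2+0.245589t^3+0.077666t^4-0.051017t^5\\&-0.000620t^6+0.000329t^7-0.002038t^8+0.000968t^9.\end{aligned}$$
Set $s=t-1.25$. The coefficients of $1,s,\dots,s^9$ in $Q$ are, each to within $10^{-5}$,
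$$\begin{gathered}-0.19464,\quad0.02689,\quad0.29142,\quad-0.19744,\quad-0.20931,\\0.03000,\quad0.07191,\quad0.03440,\quad0.00885,\quad0.00097.\end{gathered}\tag{7}$$

**Step 3: A rational bound for $G$.** Let
$$D(t)=6t^3+8t^2+11t+4,\qquad B(t)=\frac{6t^2+8t+8}{D(t)}.$$
Using $E'=2tE-2\kappa$, we find
$$\frac d{dt}\Big[e^{-t^2}(\kappa B-E)\Big]=-\frac{4\kappa(3t^2-8t+6)}{D^2}\,e^{-t^2}<0.$$
The bracket tends to zero at infinity, so $E\le\kappa B$ on $[0,\infty)$. Consequently,
$$G\ge\kappa h-0.016\,T,\qquad h(t)=\frac{5.1t^2+6.8t-1.2}{D(t)}.$$
Next, $(e^{-yt}-1+yt)/t^2=\int_0^y(y-u)e^{-ut}\,du$, so $T$ is decreasing and convex. Also $T(0)=1$, and $E\le\kappa B$ gives $T(1.25)<0.5$. Hence
$$G\ge\kappa h-0.008-0.0064\,s_-.\tag{8}$$
In terms of $s$, we have $D=41.96875+59.125s+30.5s^2+6s^3$ and
$$D\,(h-0.3634)=0.01730625-1.936025s-5.9837s^2-2.1804s^3.\tag{9}$$

**Step 4: The range $t\ge1.25$.** For $s\ge0$ and $m\ge2$, Bernoulli's inequality gives
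$$s^m\ge(m-1)s^2-(m-2)s.\tag{10}$$
By (9) and (10),
$$\begin{aligned}D\,(h-0.3634+0.0744s)&\ge s\,(1.18-1.59s+0.08s^2+0.44s^3)\\&\ge s\,(1.18-2.03s+0.96s^2)\ge0.\end{aligned}$$
Thus (8) yields $G\ge0.197-0.042s$. Adding (7),
$$\begin{aligned}\Psi\ge{}&(0.00235-0.01512s+0.0244s^2)\\&+s^2\big(0.267-0.1975s-0.2094s^2+0.0299s^3+0.0719s^4\\&\qquad\quad+0.0343s^5+0.0088s^6+0.0009s^7\big).\end{aligned}$$
The first quadratic has negative discriminant. By (10), the factor multiplying $s^2$ is at least $0.267-0.5138s+0.2527s^2$, whose discriminant is also negative. Hence $\Psi\ge0$.

**Step 5: The range $0.5\le t\le1.25$.** Put $z=-s\in[0,0.75]$. By the arithmetic–geometric mean inequality, the right side of (9) is at least
$$1.93z-5.99z^2+2.18z^3\ge-1.89z^2.$$
Since $D\ge12.25$, we get $h\ge0.3634-0.16z^2$. Then (8) gives $G\ge0.197-0.0064z-0.091z^2$.

In (7), the terms of degrees $3$ to $5$ have a nonnegative sum on this range. So do those of degrees $6,7$ and those of degrees $8,9$. Hence $Q\ge-0.19465-0.0269z+0.2914z^2$, and
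$$\Psi\ge0.00235-0.0333z+0.2z^2.$$
This quadratic is positive. It exceeds $0.01$ for $z\ge0.3$ and exceeds $0.03$ for $z\ge0.49$. ∎

### B. Proof of Theorem 1

Let $Z\sim\mathrm{Poi}(t^2)$ and $\varphi(x)=(a_x-t)^2$. From (4),
$$\begin{aligned}\Delta^2\varphi(1)&=1.24t-0.9322,&\qquad\Delta^2\varphi(2)&=0.623816-0.312t,\\\Delta^2\varphi(3)&\ge0.164t-0.1134,&\Delta^2\varphi(4)&\ge0.0992t-0.0939.\end{aligned}\tag{11}$$
For $x\ge5$ we have $\Delta^2a(x)\le0\le\Delta^2(a^2)(x)$, and so $\Delta^2\varphi(x)\ge0$. At $x=5$ this is a direct computation. For $x\ge6$ it holds because $v_x$ is convex and $\sqrt{v_x}$ is concave in $x$.

**Part (i).** We distinguish four cases.

*Case 1: $t\le0.5$.* For $x\ge1$,
$$\varphi(x)-\varphi(0)=a_x^2-\tfrac14-2t\big(a_x-\tfrac12\big)\le x+0.47-1.62t.$$
Therefore $\varphi(x)\le\varphi(0)+x\big(1+(0.47-1.62t)_+\big)$ for all $x$, and
$$\mathbb E\varphi(X)\le\tfrac14-t+t^2\big(2+(0.47-1.62t)_+\big)\le\tfrac14.$$

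*Case 2: $0.5\le t\le0.95$.* The sequence
$$\varphi(x)+\sum_{m\in\{1,3,4\}}\big(\Delta^2\varphi(m)\big)_-\,(x-m)_+$$
is a convex majorant of $\varphi$. For $t\le1$, the quantity $e^{t^2}\mathbb E(Z-m)_+$ is at most $t^4$, $0.064$ and $0.012$ for $m=1,3,4$, respectively. The negative parts at $m=3,4$ are at most $0.05$. By Lemma 1(i),
$$e^{t^2}\big(\mathbb E\varphi(X)-\tfrac14\big)\le-\Psi(t)+t^4(0.9322-1.24t)_++0.004.$$
The middle term is at most $0.025$ and vanishes for $t\ge0.76$. The right side is therefore nonpositive by Lemma 3.

*Case 3: $t\ge0.95$ and $\Delta^2\varphi(2)\ge0$.* Here $\varphi$ is convex, so Lemmas 1(i) and 3 apply directly.

*Case 4: $\Delta^2\varphi(2)<0$.* Then $t>1.99$. By Lemma 3 it suffices to prove $\mathbb E\varphi(X)\le\mathbb E\varphi(Z)$, and we may assume that the laws differ. Let $[i,j]$ be the interval in Lemma 1(ii), so that $j\ge\max(3,t^2-1)$.

Let $\tilde\varphi$ agree with $\varphi$, except that $\tilde\varphi(2)=(\varphi(1)+\varphi(3))/2<\varphi(2)$. For $m=1,3$, (11) gives
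$$\Delta^2\tilde\varphi(m)=\Delta^2\varphi(m)+\tfrac12\Delta^2\varphi(2)>0,$$
so $\tilde\varphi$ is convex. If $2\notin[i,j]$, then $\mathbb P(X=2)<\mathbb P(Z=2)$, and Lemma 1(i) for $\tilde\varphi$ gives the claim.

Otherwise $i\in\{1,2\}$. Let $A$ be the affine function that agrees with $\varphi$ at $1$ and $j+1$. We have
$$j\big(\varphi(1)-\varphi(2)\big)\ge0.19\,(t^2-1)(2t-2.81)\ge(t-1.31)^2=\varphi(1),$$
because $t^2-1\ge4(t-1.31)$ and $2t-2.81\ge1.7(t-1.31)$. As $\varphi(j+1)\ge0$, this shows that $\varphi(2)\le A(2)$. Together with the convexity of $\tilde\varphi$, it gives $\varphi\le A$ on $[1,j+1]$ and $\varphi\ge A$ elsewhere. Hence
$$\mathbb E\varphi(X)-\mathbb E\varphi(Z)=\sum_x\big(\varphi(x)-A(x)\big)\big(\mathbb P(X=x)-\mathbb P(Z=x)\big)\le0,$$
since every term is nonpositive.

**Part (ii).** Since $a_x\ge0.5$, we may assume $t\ge0.5$. Write $\pi_x=\mathbb P(Z=x)$. Lowering $a_1$ by $0.156$ makes the sequence $a$ concave. Lemma 1(i) therefore gives $\mathbb Ea_X\ge\mathbb Ea_Z-0.156\pi_1$. By Lemma 3,
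$$\begin{aligned}2t(\mathbb Ea_Z-t)&\ge\mathbb E\big(a_Z^2-Z-\tfrac14\big)\ge0.466\pi_1+0.157\pi_3\\&\ge(0.466+0.026t^4)\,\pi_1\ge0.312\,t\,\pi_1.\end{aligned}$$
The last step uses $t^4\ge13.5t-15.2$. Thus $\mathbb Ea_X\ge t$. ∎

### C. Proof of Theorem 2

**Part (i).** Let $g=(a_{N_i})_{i\le k}$, so that $\|g\|^2\ge n$. Then
$$\sum_i\big(a_{N_i}-\sqrt{np_i}\big)^2=\big(\|g\|-\sqrt n\big)^2+\sqrt n\,\|g\|\,\mathsf H^2(p,\hat p)\ge n\,\mathsf H^2(p,\hat p).\tag{12}$$
Each $N_i$ is binomial, hence ULC. The claim follows from Theorem 1(i).

**Part (ii), upper bound.** Fix $i$, and write $a=a_{N_i}$ and $t^2=np_i$. For $t\ge1$,
$$|a-t|\le\frac{|a^2-t^2|}{2t}+\frac{(a-t)^2}{2t}\le\frac{|a^2-t^2|}{2t}+\frac{(a^2-t^2)^2}{2t^3}.$$
We have $|a^2-N_i|\le1$ and $\mathbb E(N_i-t^2)^4=O(t^4)$. It follows that $\mathbb E(a-t)^2\le(1-p_i)/4+O(1/t)$.

Use this bound when $p_i\ge n^{-1/3}$, and Theorem 1(i) otherwise. In both cases,
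$$\mathbb E(a-t)^2\le\frac{1-p_i}4+O(n^{-1/3}).$$
Summing over $i$ and using (12) proves the upper bound.

**Part (ii), lower bound.** Give $p$ the symmetric Dirichlet prior with parameter $\alpha=\sqrt{n/k}\ge1$. Let $b$ be the posterior mean of $(\sqrt{p_i})_i$. The posterior risk of any estimate is at least $2-2\|b\|\ge1-\|b\|^2$.

Put $\omega(z)=\Gamma(z+\frac12)^2/\Gamma(z)^2$, so that $\omega(z)=z-\frac14+O(1/z)$ for $z\ge1$. Then $b_i^2=\omega(N_i+\alpha)/\omega(n+k\alpha)$, and
$$1-\|b\|^2=\frac{(k-1)/4+O(k/\alpha)}{\omega(n+k\alpha)}=\frac{k-1}{4n}\Big(1+O\big(\sqrt{k/n}\big)\Big).\qquad∎$$

### D. Proof of Proposition 1

By continuity, we may assume that $\rho$ has rank exactly $r$. The minors $\mathrm{pm}_i=\mathrm{pm}_i(U^*\rho U)$ then vanish for $i>r$, and are positive for $i\le r$ and almost every $U$. In particular, $\lambda$ has at most $r$ rows. All sums below run over $i\le r$.

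Define $t_i=(\nu\,\mathrm{pm}_i/\mathrm{pm}_{i-1})^{1/2}$. The Cholesky factorization gives $U^*\rho U=LL^*$ with $L$ lower triangular and $L_{ii}=t_i/\sqrt\nu$ for $i\le r$. Applying (1) to $L$ and the diagonal square root of $U^*\hat\rho U$, we get
$$\mathsf B^2(\rho,\hat\rho)\le2-\frac{2\sum_ig_it_i}{\sqrt\nu\,\|g\|}.$$
It therefore suffices to prove
$$\nu+\sum_i\mathbb E\big[g_i^2-2t_ig_i\big]\le K+\frac r4.\tag{13}$$

**Step 1: The conditional law of a row.** By (3), the joint density of $(\lambda,U)$ under Poisson sampling is proportional to $V(\ell)^2\prod_{i\le r}t_i^{2\lambda_i}/\ell_i!$. Let $\mathbb E_i$ denote expectation given $U$ and $(\ell_j)_{j\ne i}$. Under this conditioning, $t_i$ is constant and $\ell_i$ has mass function proportional to
$$P_i(x)^2\,\frac{t_i^{2x}}{x!},\qquad P_i(x)=\mathbf 1_{\{\ell_{i+1}<x<\ell_{i-1}\}}\prod_{j\le d,\ j\ne i}|x-\ell_j|,\tag{14}$$
where $\ell_0=\infty$ and $\ell_{d+1}=-1$. Put $\tau_i=(\mathbb E_i\ell_i)^{1/2}$. Since $\sum_i\ell_i=N+K$,
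$$\sum_i\mathbb E\tau_i^2=\nu+K.\tag{15}$$

**Step 2: The branching rule.** Shifting the summation index in (14) gives
$$\mathbb E_i\Big[\ell_i\,\frac{P_i(\ell_i-1)^2}{P_i(\ell_i)^2}\Big]\le t_i^2.$$
By the Cauchy–Schwarz inequality,
$$\mathbb E_i\Big[\ell_i\,\frac{V(\ell-e_i)}{V(\ell)}\Big]=\mathbb E_i\Big[\ell_i\,\frac{P_i(\ell_i-1)}{P_i(\ell_i)}\Big]\le t_i\tau_i.$$
The terms of (2) with $i>r$ vanish. Summing and taking expectations yields
$$\sum_i\mathbb E[t_i\tau_i]\ge\nu.\tag{16}$$

**Step 3: The scalar inequalities.** We claim that for each $i\le r$,
$$\mathbb E_i\big[g_i^2-2t_ig_i\big]\le\tau_i^2-2t_i\tau_i+\tfrac14.\tag{17}$$

Suppose $i<d$, so that $\ell_i>\ell_{i+1}\ge0$. On the support of (14), $P_i(x)^2/x$ is the product of the positive concave function $1-\ell_{i+1}/x$ and positive affine functions. It is therefore log-concave, which means that $\ell_i-1$ is conditionally ULC. Lemma 2 gives $\mathbb E_ig_i\ge\tau_i$. Since $\mathbb E_ig_i^2=\tau_i^2+1/4$, (17) follows.

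Suppose $i=d$. Then $P_d$ is log-concave and nonincreasing on $\mathbb N_0$. Hence $\ell_d$ is conditionally ULC, and
$$\tau_d^2=t_d^2\,\mathbb E_d\Big[\frac{P_d(\ell_d+1)^2}{P_d(\ell_d)^2}\Big]\le t_d^2.$$
The two parts of Theorem 1 now give
$$\mathbb E_d\big[g_d^2-2t_dg_d\big]-\tau_d^2+2t_d\tau_d=\mathbb E_d(g_d-\tau_d)^2-2(t_d-\tau_d)(\mathbb E_dg_d-\tau_d)\le\tfrac14.$$

Combining (15)–(17), the left side of (13) is at most $\nu+(\nu+K)-2\nu+r/4$, as required. ∎

### E. Proof of Proposition 2

Let $\rho_0=\operatorname{diag}(p)$. Choose an orthonormal basis $v^{(1)},\dots,v^{(r-1)}$ of the orthogonal complement of $(\sqrt{p_i})_{i\le r}$ in $\mathbb R^r$. Let $m=2K+r-1$, and let $\Theta$ be the linear map from Hermitian matrices $Y$ to $\mathbb R^m$ with coordinates
$$\frac{\operatorname{Re}Y_{ji}}{\sqrt{p_i+p_j}},\quad\frac{\operatorname{Im}Y_{ji}}{\sqrt{p_i+p_j}}\quad(i\le r,\ j>i),\qquad\quad\sum_{i\le r}\frac{v^{(b)}_iY_{ii}}{2\sqrt{p_i}}\quad(1\le b<r).$$

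The states of rank $r$ form a smooth manifold. Its tangent space at $\rho$ consists of the traceless Hermitian $Y$ with $\Pi Y\Pi=0$, where $\Pi$ projects onto $\ker\rho$. The map $\Theta$ vanishes at $\rho_0$ and is bijective on the tangent space there. For small $\eta$, it thus gives a smooth parametrization $\rho_\theta$, $\theta\in[-\eta,\eta]^m$, with $\Theta(\rho_\theta)=\theta$. Below, $\epsilon_\eta$ denotes quantities that tend to zero with $\eta$ and depend neither on $n$ nor on the measurement.

**Step 1: Reduction to quadratic loss.** Let $M_0=\sqrt{\rho_0}$. For every matrix $H$, the Cauchy–Schwarz inequality applied entrywise gives
$$\|\Theta(HM_0^*+M_0H^*)\|\le\|H\|.$$
By (1), there are factors $M$ of $\rho_\theta$ and $M'$ of $\hat\rho$ with $\|M-M_0\|\le\epsilon_\eta$ and $\|M-M'\|=\mathsf B:=\mathsf B(\rho_\theta,\hat\rho)$. With $H=M-M'$ and $\bar M=(M+M')/2$, we have $\rho_\theta-\hat\rho=H\bar M^*+\bar MH^*$. Hence
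$$\|\theta-\Theta(\hat\rho)\|\le(1+\epsilon_\eta+C\mathsf B)\,\mathsf B,$$
where $C$ depends only on $\rho_0$. Let $\hat\theta$ be the projection of $\Theta(\hat\rho)$ onto the cube. Then
$$\|\theta-\hat\theta\|^2\le(1+\epsilon_\eta)\min(\mathsf B^2,4m\eta^2)\le(1+\epsilon_\eta)(1-\mathsf F).\tag{18}$$
The last step uses that $1-\mathsf F=\mathsf B^2-\mathsf B^4/4$ is increasing in $\mathsf B\in[0,\sqrt2]$.

**Step 2: Fisher information.** The outcome of any measurement has a density $f_\theta(\xi)=\operatorname{tr}[\mathsf M(\xi)\rho_\theta^{\otimes n}]$ with respect to a finite measure, where $\mathsf M\ge0$ integrates to the identity. Let $\partial$ be a complex linear combination of coordinate derivatives. Suppose that $\partial\rho=S\rho+\rho S'$ at $\rho=\rho_\theta$. We claim that
$$\int\frac{|\partial f_\theta|^2}{f_\theta}\le n\big(\|S\sqrt\rho\|+\|\sqrt\rho\,S'\|\big)^2.\tag{19}$$

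Since $\operatorname{tr}\partial\rho=0$, we may center $S$ and $S'$ so that $\operatorname{tr}S\rho=\operatorname{tr}\rho S'=0$. This does not increase the norms. Let $S_n$ be the sum of the copies of $S$ acting on the $n$ tensor factors, and define $S_n'$ likewise. Then $\partial\rho^{\otimes n}=S_n\rho^{\otimes n}+\rho^{\otimes n}S_n'$. By the Cauchy–Schwarz inequality,
$$|\operatorname{tr}\mathsf MS_n\rho^{\otimes n}|^2\le f_\theta\,\operatorname{tr}\mathsf MS_n\rho^{\otimes n}S_n^*.$$
The last trace integrates to $n\|S\sqrt\rho\|^2$. The term with $S_n'$ is treated in the same way, and the triangle inequality gives (19).

A representation $(S,S')$ at $\theta=0$ extends to the cube with a change of size $\epsilon_\eta$. Indeed, $Y=\partial\rho_\theta-S\rho_\theta-\rho_\theta S'$ has norm at most $\epsilon_\eta$ and satisfies $\Pi Y\Pi=0$. Therefore
$$Y=(Y\rho_\theta^+)\rho_\theta+\rho_\theta(\rho_\theta^+Y\Pi),$$
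and the pseudoinverse $\rho_\theta^+$ is bounded on the cube.

For the $b$th diagonal coordinate, take $S=S'=\operatorname{diag}(v_i^{(b)}/\sqrt{p_i})$, padded with zeros. By (19), its Fisher information is at most $4n(1+\epsilon_\eta)$.

For the two coordinates $(x,y)$ of the entry $(j,i)$, take $\partial=\partial_x-\mathrm i\,\partial_y$. At $\theta=0$ we have $\partial\rho=2\sqrt{p_i+p_j}\,e_je_i^*=S\rho_0$, with $S=\partial\rho/p_i$. Their Fisher informations therefore satisfy
$$I_x+I_y\le4n(1+\epsilon_\eta)\,\frac{p_i+p_j}{p_i}.$$

**Step 3: Averaging.** Take a smooth product prior on the cube that vanishes at the boundary and has Fisher information $J<\infty$ in each coordinate. The van Trees inequality [14] states that
$$\mathbb E(\hat\theta_c-\theta_c)^2\ge\frac1{\mathbb EI_c+J}$$
for every coordinate $c$. Sum these bounds, using $1/u+1/v\ge4/(u+v)$ for each pair $(x,y)$. Then apply (18) and let $n\to\infty$, followed by $\eta\to0$. This proves the bound for the infidelity. Since $\mathsf B^2\ge1-\mathsf F$, it also holds for $\mathsf B^2$. ∎

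### F. Proof of Theorem 3

For the lower bound, take $p_i$ proportional to $\delta^i$ for $i\le r$ in Proposition 2, and let $\delta\to0$. Each of the $K$ fractions tends to one.

For the upper bound, let $\nu=n-n^{2/3}$ and draw $N\sim\mathrm{Poi}(\nu)$. If $N\le n$, apply (6) to $N$ of the copies. Otherwise return a fixed pure state.

The event $|N-\nu|\le n^{2/3}$ fails with probability at most $2e^{-n^{1/3}/2}$. Since $N\le\|g\|^2\le N+K+r$, on this event we have $\sqrt\nu\,\|g\|\ge n-2n^{2/3}$. For large $n$, Proposition 1 bounds the risk by
$$\frac{K+r/4-\mathbb E(\|g\|-\sqrt\nu)^2}{n-2n^{2/3}}+4e^{-n^{1/3}/2},$$
where the expectation refers to the Poisson experiment.

The variable $\sqrt N-\sqrt\nu$ converges in law to $\mathcal N(0,1/4)$, and $0\le\|g\|-\sqrt N\le(K+r)/\sqrt N$. By Fatou's lemma,
$$\liminf_{n\to\infty}\ \inf_\rho\ \mathbb E(\|g\|-\sqrt\nu)^2\ge\tfrac14.$$
Hence $\limsup_n n\,\mathsf Q_{n,d,r}\le K+(r-1)/4$. The bound for the infidelity follows from $1-\mathsf F\le\mathsf B^2$. ∎

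## VII. Concluding Remarks

We determined the leading minimax constants for the Hellinger and Bures losses over the full parameter spaces. In both problems, the constant equals the supremum of the local constants at regular parameters. For distributions the result is uniform over $k=o(n)$, while the quantum lower bound is proved for fixed $d$.

Two questions remain. The first is to characterize the $f$-divergences for which the boundary of the simplex leaves the constant unchanged. The margin in Lemma 3 is small, which suggests that some nearby losses behave differently. The second is to find the global minimax constant when the copies of a state must be measured one at a time.

## Appendix A: Proof of Lemma 1

We may assume that the laws differ. The ratio $q(x)=\mathbb P(X=x)/\mathbb P(Z=x)$ is log-concave, so $\{q\ge1\}$ is a nonempty interval $[i,j]$. If $i=0$ or $j=\infty$, then $q-1$ changes sign at most once. Equality of the total masses and of the means then forces $q\equiv1$. Hence $i\ge1$ and $j<\infty$.

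Extend $\log q$ by linear interpolation. Jensen's inequality gives $(\log q)(\mu)\ge\mathbb E\log q(X)$. The right side is a KL divergence and is nonnegative. Thus $q\ge1$ at $\lfloor\mu\rfloor$ or at $\lceil\mu\rceil$, which proves Part (ii).

For Part (i), let $A$ be the affine function that agrees with $\varphi$ at $i$ and $j+1$. Then $(\varphi-A)(q-1)\le0$ everywhere. Taking the expectation under the law of $Z$ gives the claim. ∎

## Appendix B: Proof of Lemma 2

By Lemma 1(i), it suffices to show that $\mathbb E\sqrt{Z+5/4}\ge\sqrt{\mu+1}$ for $Z\sim\mathrm{Poi}(\mu)$. We use
$$2\sqrt{\pi z}=\int_0^\infty(1-e^{-sz})\,s^{-3/2}\,ds,\qquad\mathbb Ee^{-sZ}=e^{-\mu\sigma},\quad\sigma=1-e^{-s}.$$
Truncate the integral for $\mathbb E\sqrt{Z+5/4}$ below at $\delta$, and the integral for $\sqrt{\mu+1}$ below at $\delta'=1-e^{-\delta}$. The contributions of the constant terms differ by $2\delta^{-1/2}-2\delta'^{-1/2}$, which tends to zero. Changing variables from $s$ to $\sigma$ in the first integral gives
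$$2\sqrt\pi\Big(\mathbb E\sqrt{Z+\tfrac54}-\sqrt{\mu+1}\Big)=\lim_{\delta\downarrow0}\int_{\delta'}^\infty e^{-\mu\sigma}\Big[\frac{e^{-\sigma}}{\sigma^{3/2}}-\mathbf 1_{\{\sigma<1\}}\frac{(1-\sigma)^{1/4}}{s^{3/2}}\Big]d\sigma.$$
For $\sigma<1$, we have $(1-\sigma)^{1/4}\le e^{-\sigma/4}$ and $s/\sigma=\sum_{m\ge0}\sigma^m/(m+1)\ge e^{\sigma/2}$. The integrand is therefore nonnegative. ∎
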